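\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\disco}{\mathsf{disco}}
\newcommand{\eps}{\varepsilon}

\title{The disconnection threshold of the Free Uniform Spanning Forest\\ in the product of a tree and a finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge3$, and let $H$ be a connected graph with $N\ge3$ vertices and degrees at most $d$. We prove that the Free Uniform Spanning Forest in the direct product of the $k$-regular tree and $H$ has infinitely many trees whenever $d\le\eps k\sqrt N$, where $\eps>0$ is an absolute constant. This is optimal up to the constant: for good expanders with $d\ge Ck\sqrt N$, the forest is connected.

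Both results come from a necessary and sufficient condition for disconnection, valid for every $k$ and $H$. It also shows that the product with a triangle has a disconnected forest exactly when $k\ge13$. This answers three questions of Pete and Tim\'ar.
\end{abstract}

\section{Intro}

The Free Uniform Spanning Forest ($\FUSF$) of an infinite network is the weak limit of the weighted uniform spanning trees ($\UST$) along an exhaustion by finite connected subnetworks; see \cite{BLPS} and \cite[Chapter 10]{LP}. Pete and Tim\'ar \cite{PT} discovered that it can be disconnected in a Cayley graph quasi-isometric to a tree. Their main theorem concerns the direct (Cartesian) product $\T^k\times H$ of the $k$-regular tree and a finite graph. It gives infinitely many components when $H$ is transitive of degree $d$, the number $k$ is large enough in terms of $d$, and $H$ has more than $k^{5/2}$ vertices.

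If $H$ is a single edge, the forest is connected, by Tang \cite{Tang}. Alexy, Borb\'enyi, Imolay and Tim\'ar \cite{ABIT} put a weight $w$ on the edges of $H$. They proved connectedness for the single edge with any $w$, and for any regular $H$ with $w$ large, and they sketched why the theorem of \cite{PT} persists for $w\le1$. Recently, Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} used cost to find Cayley graphs of free groups with a disconnected $\FUSF$. For the products $\T^k\times H$, we know of no disconnection result outside the range of \cite{PT}.

Throughout, $k\ge3$, and $H$ is a finite connected graph on $N$ vertices with positive conductances $w(x,y)$ on its edges. The edges in the $\T^k$ direction have conductance 1. We write
$$
\deg x=\sum_y w(x,y),\qquad d=\Big(\frac1N\sum_{x\in H}(\deg x)^2\Big)^{1/2}.
$$
Thus $d$ is at most the maximal degree, and it is the degree if $H$ is regular.

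\begin{theorem}[Disconnection]\label{t.main}
There is an absolute constant $\eps>0$ such that, if $k\ge3$, $N\ge3$ and
$$d\le\eps k\sqrt N,$$
then the $\FUSF$ of $\T^k\times H$ has infinitely many components almost surely.
\end{theorem}

No transitivity is needed, and the roles of $k$ and $N$ are now interchangeable: it suffices that \emph{either} of them is large. For unweighted $H$, let $\disco(H)$ be the least $k$ for which the forest is disconnected, as in \cite{PT}. Theorem~\ref{t.main} gives $\disco(H)=3$ whenever $N\ge d^2/\eps^2$ and $N\ge3$, in particular for all long cycles. It also gives $\disco(H)<\infty$ for every $H$ with at least three vertices. This settles two problems from \cite[Section 6]{PT}: whether some cycle disconnects the forest over $\T^3$, and whether infinitely many $H$ have $\disco(H)=\infty$. For weighted graphs, small weights disconnect the forest for all $k\ge3$ and $N\ge3$.

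The condition $N\ge3$ is necessary by \cite{ABIT}, and the bound on $d$ has the right order. Call $H$ a \emph{good expander} if $N\ge3$, all degrees equal $d$, and the matrix $P(x,y)=w(x,y)/d$ has all entries at most $N^{-1/2}$ and all nontrivial eigenvalues in $[-1/2,1/2]$.

\begin{theorem}[Sharpness]\label{t.sharp}
There is an absolute constant $C$ such that, if $H$ is a good expander and $d\ge Ck\sqrt N$, then the $\FUSF$ of $\T^k\times H$ is connected almost surely.
\end{theorem}

Hence unweighted good expanders have $\disco(H)\asymp\max\{1,d/\sqrt N\}$. The complete graph $K_N$ with any constant weight is a good expander, so Theorem~\ref{t.main} is sharp up to a constant for every $k$ and $N$. In particular, $\disco(K_N)\asymp\sqrt N$; in \cite[Theorem 1.2]{PT}, connectedness was proved for $N$ of order $k^9$. There are unweighted transitive examples of every order of degree between $\sqrt N$ and $N$. Indeed, make each pair $\pm g$ a generator of $\Z_N$ independently with probability $p\ge2N^{-1/2}$. With high probability, the degree is about $pN$ and, by Bernstein's inequality, the nontrivial adjacency eigenvalues are $O(\sqrt{pN\log N})$.

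Behind both theorems is an exact criterion. Take a segment of $L$ vertices in $\T^k$, with deep finite trees hanging from it, and multiply it by $H$. Start two random walks at one end, with independent uniform $H$-coordinates. Let $q_L$ be the probability that both leave through the other end, with the second avoiding the loop-erasure of the first. The precise definition is (\ref{e.q}).

\begin{theorem}[The criterion]\label{t.crit}
For any $k\ge3$ and any $H$, the $\FUSF$ of $\T^k\times H$ has infinitely many components almost surely if $q_L>(k-1)^{-L}$ for some $L\ge1$. Otherwise, it is connected almost surely.
\end{theorem}

Pete and Tim\'ar also asked for the shortest cycle with finite $\disco$, and for the value of $\disco(C_3)$. The criterion can be evaluated exactly in this case.

\begin{theorem}[The triangle]\label{t.tri}
We have $\disco(C_3)=13$, and the $\FUSF$ of $\T^k\times C_3$ is disconnected for all $k\ge13$. Moreover, for each $k\ge3$ there is $w_c\in(0,\infty)$ such that, with weight $w$ on the edges of $C_3$, the forest is disconnected if and only if $w<w_c$.
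\end{theorem}

The second statement proves the phase transition conjecture of \cite{ABIT} for the triangle.

\medskip
Here is the plan. Section~\ref{s.crit} proves the criterion. The key point is that the matrix of crossing probabilities is transposed when a segment is reversed. Because of this, an estimate for \emph{uniform} starting points can be iterated, and we need no information on the geometry of $H$.

Section~\ref{s.surv} verifies the criterion in three regimes. If $N$ is large and $k$ is bounded, the walks take turns in using the side branches. If both are large, we use the symmetry between the three legs of a tripod in the $\UST$. If $N$ is bounded, a signed count of crossings is nearly critical, and the possibility of interchanging the two walks makes the true count supercritical. Sections~\ref{s.conn} and~\ref{s.tri} prove Theorems~\ref{t.sharp} and~\ref{t.tri}, and Section~\ref{s.open} lists what remains open.

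\section{It takes two}\label{s.crit}

Put $b=k-1$. Following \cite{PT}, we call $\{v\}\times H$ the \emph{bag} of $v$. The $H$-coordinate of a vertex is its \emph{height}. For a finite subtree $S$, let $\tau(S)$ be the weighted number of spanning trees of $S\times H$. In this section, $c$ and $C$ are positive constants that depend only on $k$ and $H$.

Suppose that the ends of a unit edge are also joined by a path of resistance $R$. By Kirchhoff's formula, deleting that edge divides the weighted number of spanning trees by at most $1+R$. If $S$ and $S'$ are disjoint adjacent subtrees, we can delete all but one of the $N$ edges between $S\times H$ and $S'\times H$ in this way, and get
\begin{equation}\label{e.glue}
\tau(S)\tau(S')\le\tau(S\cup S')\le C\,\tau(S)\tau(S').
\end{equation}

Fix a path $v_0,\dots,v_{L+1}$ in $\T^k$. An \emph{$L$-block} is a finite subtree $S$ that contains the \emph{spine} $v_1,\dots,v_L$, but neither $v_0$ nor $v_{L+1}$. The components left after removing the spine are the \emph{side branches}. The \emph{depth} of $S$ is the largest $M$ such that $S$ contains the first $M$ levels of all $k-2$ subtrees hanging from each spine vertex. We write $SS'$ for the concatenation of two blocks, and $S^*$ for the reversal of $S$.

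Our walks run in continuous time and traverse each edge at a rate equal to its conductance. The two coordinates are then independent, and the uniform measure is stationary for the height. A walk in the block $S$ moves on $(S\cup\{v_0,v_{L+1}\})\times H$ and is stopped in the bags of $v_0$ and $v_{L+1}$. It \emph{crosses} if it is stopped in the latter. A pair $(X,X')$ of independent walks is \emph{successful} if both cross and $X'$ avoids the loop-erasure $\LE(X)$.

Matrices will be indexed by ordered pairs $a=(x,y)$, $a'=(x',y')$ of distinct heights, and $|A|$ is the sum of the entries of $A$. Let $K_S(a,a')$ be the probability that the walks from $(v_1,x)$ and $(v_1,y)$ are successful and end at heights $x'$ and $y'$, respectively. Set
\begin{equation}\label{e.q}
q(S)=\frac{|K_S|}{N^2},\qquad q_L=\limsup_{\mathrm{depth}(S)\to\infty}q(S),
\end{equation}
where $S$ runs over $L$-blocks.

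Let $\Gamma$ be $S\times H$ with an extra vertex $\partial$, joined by $N$ unit edges to the bag of $v_1$ and by $N$ more to the bag of $v_L$. Let $\Delta$ be the Laplacian of $\Gamma$ without the row and column of $\partial$. Applying the standard formula for the law of a loop-erased walk (see \cite{Lawler}) twice gives
\begin{equation}\label{e.K}
K_S(a,a')=\sum_{\eta,\eta'}w(\eta)w(\eta')\,\frac{\det\Delta_{\eta\cup\eta'}}{\det\Delta}.
\end{equation}
The sum is over disjoint self-avoiding paths $\eta$ from $(v_1,x)$ to $(v_L,x')$ and $\eta'$ from $(v_1,y)$ to $(v_L,y')$. Here $w(\eta)$ is the product of the conductances, and the subscript lists the rows and columns deleted. In particular, $K_S$ is unchanged if both pairs are swapped. Writing $\bar a'=(y',x')$ and $G(x,x')=\Delta^{-1}((v_1,x),(v_L,x'))$, Fomin's identity \cite{Fomin} says that
\begin{equation}\label{e.fomin}
K_S(a,a')-K_S(a,\bar a')=G(x,x')G(y,y')-G(x,y')G(y,x').
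\end{equation}
With $K_S$ given by (\ref{e.K}), this is an algebraic identity. It holds for any invertible $\Delta$, if the weight of an edge is taken to be minus the corresponding entry.

We also need a version with free ends. Let $\tau(S)Z_S(a,a')$ be the weighted number of two-component spanning forests of $S\times H$ with $(v_1,x),(v_L,x')$ in one tree and $(v_1,y),(v_L,y')$ in the other.

\begin{lemma}\label{l.kernels}
Entrywise, for an $L$-block $S$ and any block $S'$:
\begin{itemize}
\item[(1)] $K_{SS'}\ge K_SK_{S'}$ and $Z_{SS'}\ge cZ_SZ_{S'}$, while $K_{S^*}=K_S^{\top}$ and $Z_{S^*}=Z_S^{\top}$;
\item[(2)] $cZ_S/L\le K_S\le CZ_S$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The product $K_SK_{S'}$ counts the successful pairs in which neither walk steps from $S'$ back into $S$. For $Z$, join a forest in $S\times H$ to one in $S'\times H$ by two edges, and use (\ref{e.glue}). The statements on reversal follow from (\ref{e.K}) and the definition of $Z_S$.

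(2) By the matrix-tree theorem, $\det\Delta_{\eta\cup\eta'}$ counts the spanning trees of $\Gamma$ with $\eta,\eta',\partial$ glued into one vertex. If we first delete the edges at $\partial$, the numerator in (\ref{e.K}) turns into $\tau(S)Z_S(a,a')$. This deletion divides the count by a factor between $1$ and $C$, since $\eta$ meets both end bags. Similarly, $\tau(S)\le\det\Delta\le CL\,\tau(S)$. To see this, delete all but one of the edges at $\partial$; only the last deletion needs a bypass of resistance of order $L$.
\end{proof}

If $A$ is a nonnegative matrix with at most $N^2$ rows and columns, the spectral theorem and Jensen's inequality give
\begin{equation}\label{e.jensen}
\frac{|(AA^\top)^m|}{N^2}\ge\Big(\frac{|A|}{N^2}\Big)^{2m},\qquad
\operatorname{tr}(AA^\top)^m\ge\Big(\frac{|A|}{N^2}\Big)^{2m}.
\end{equation}
Applied to the blocks $(SS^*)^m$, this yields
\begin{equation}\label{e.super}
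q_{2mL}\ge q_L^{2m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.crit}: disconnection]
Assume that $b^Lq_L>1$. Let $\T'$ be the tree with root $o$ in which every vertex has $b$ children. We first show that the $\FUSF$ of $\T'\times H$ is disconnected with positive probability. Suppose not.

Take $L$-blocks $S_j$ with depth tending to infinity and $q(S_j)\to q_L$. Put $B_j=(S_jS_j^*)^m$, a block of length $n=2mL$. By Lemma~\ref{l.kernels} and the trace bound in (\ref{e.jensen}), after passing to a subsequence there is $a=(x,y)$ with $Z_{B_j}(a,a)\ge cq_L^{2m}$ for all $j$. The constant $c$ does not depend on $m$.

Let $\pi$ be the path from $(o,x)$ to $(o,y)$ in the forest. It is almost surely finite. Hence, along any exhaustion, the joint law of the corresponding $\UST$ path and any finite set of edges converges in total variation.

Call a vertex $v$ of generation $n$ \emph{good} if exactly two edges of the forest join its bag to the bag of its parent, at heights $x$ and $y$, and $\pi$ descends along the first and ascends along the second. Exhaust $\T'$ by $B_j\cup S'_j$, where the spine of $B_j$ runs from $o$ to the parent of $v$, and the $S'_j$ exhaust the subtree of $v$. A forest counted by $Z_{B_j}(a,a)$, the two edges, and a spanning tree of $S'_j\times H$ together form a spanning tree in which $v$ is good. By (\ref{e.glue}), $\P(v\text{ is good})\ge cq_L^{2m}$. The number $W$ of good vertices thus has mean at least $c(b^Lq_L)^{2m}$. Fix $m$ so that $\E W>1$.

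In a finite ball of $\T'$, the configuration in the subtree of a good vertex is a spanning tree. Replacing it by any other spanning tree does not change the set of good vertices. Given this set, these configurations are therefore independent $\UST$s. Passing to the limit, the probabilities $f_r=\P(\pi\text{ reaches generation }r)$ satisfy
$$f_{r+n}\ge\E\big[1-(1-f_r)^W\big],\qquad f_0=1.$$
So every $f_r$ is at least the survival probability of the Galton--Watson process with offspring $W$. This probability is positive, which contradicts the finiteness of $\pi$.

Now take $m$ vertices of $\T^k$ on a sphere around a fixed root. By (\ref{e.glue}), with positive probability each of their bags is joined to its parent bag by exactly one edge of the forest. Given this cylinder event, the configurations in the $m$ subtrees are independent copies of the $\FUSF$ of $\T'\times H$. With positive probability all of them are disconnected, and then the whole forest has more than $m$ components. The number of components is almost surely constant, by ergodicity \cite[Section 10.4]{LP}. Hence it is infinite.
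\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.crit}: connectedness]
Assume that $q_L\le b^{-L}$ for all $L$, and let $z_L=\limsup|Z_S|$, taken as in (\ref{e.q}). Lemma~\ref{l.kernels} and (\ref{e.jensen}) give $b^{-2mL}\ge q_{2mL}\ge c(cz_L)^{2m}/(mL)$. Letting $m\to\infty$, we get $z_L\le Cb^{-L}$.

Let $T_n$ be the ball of radius $n$ around $o\in\T^k$, and let $\pi$ be the path from $(o,x)$ to $(o,y)$ in the $\UST$ of $T_n\times H$. Let $V_r$ be the number of bags at distance $r$ from $o$ that $\pi$ visits. We claim that
\begin{equation}\label{e.two}
\limsup_{n\to\infty}\E V_r\le C\quad(r\ge2),\qquad\quad\sum_{r=1}^n\P(1\le V_r\le m)\le C^m\quad(m\ge1).
\end{equation}
Suppose that $(o,x)$ and $(o,y)$ lie in different components of the $\FUSF$ with probability $\delta>0$. Then $\liminf_n\P(V_r\ge1)\ge\delta$ for every $r$. For $m$ large, the first bound gives $\liminf_n\P(1\le V_r\le m)\ge\delta/2$ for all $r\ge2$, contradicting the second. So each bag lies in one component. Adjacent bags are always joined by an edge of the forest, so (\ref{e.two}) implies connectedness.

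For the first bound, fix $v$ at distance $r$. Cut $T_n$ into the $(r-1)$-block $S$ lying between $o$ and $v$, and the two remaining subtrees $S^-\ni o$ and $S^+\ni v$. If $\pi$ visits the bag of $v$, it traverses $S\times H$ before and after that visit. Since the $\UST$ has no cycles, these two traversals lie in different components of its restriction to $S\times H$.

Every component of the three restrictions meets one of the at most four bags next to the cuts. By adding edges inside these bags, we can turn the restrictions into spanning trees of $S^\pm\times H$ and a forest counted by $|Z_S|$. This map is at most $C$-to-one and changes weights by a bounded factor. By (\ref{e.glue}), $\pi$ visits the bag of $v$ with probability at most $C|Z_S|$. Summing over the $kb^{r-1}$ choices of $v$ gives the first bound.

For the second bound, suppose that $1\le V_r\le m$. Follow $\pi$. Whenever it arrives in a bag at distance $r$, select that bag and skip to the last visit of $\pi$ to it. The retained segments lie in $T_{r-1}\times H$. Delete all edges incident to the selected bags; the segments then lie in different components. Restore the two edges joining each selected bag to the segments before and after it, and put a spanning tree of $H$ into each selected bag. The result is a forest. Complete it to a spanning tree, using edges incident to the selected bags.

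In the new tree, the path from $(o,x)$ to $(o,y)$ reaches distance exactly $r$, and the bags it visits at that distance are exactly the selected ones. So the map is at most $C^m$-to-one and changes weights by a factor of at most $C^m$. Its images for different $r$ are disjoint, which proves the second bound.
\end{proof}

\section{I will survive}\label{s.surv}

Let $D_L(s)$ be the determinant of the $L\times L$ tridiagonal matrix with $2+s$ on the diagonal and $-1$ next to it. A walk on the bare spine, killed at rate $s$, crosses with probability $1/D_L(s)$. We have $D_L(0)=L+1$. If $s=z+z^{-1}-2$ with $z>1$, then
\begin{equation}\label{e.D}
D_L(s)=\frac{z^{L+1}-z^{-L-1}}{z-z^{-1}},\qquad\text{so}\quad\frac1{D_L(s)}\ge\frac34z^{-L}\quad\text{if }z\ge2.
\end{equation}
Twice we will combine the divergence of $\sum_L1/D_L(0)$ with the following observation.

\begin{lemma}[Renewal]\label{l.renew}
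Let $\alpha>0$ and $s_1,\dots,s_{\ell_0}\ge0$ satisfy $\alpha\sum_\ell s_\ell\ge2$. Suppose that, for all $L$,
$$u_L\ge\sum\alpha^{m-1}s_{\ell_1}\cdots s_{\ell_m},$$
where the sum is over $m\ge1$ and $1\le\ell_i\le\ell_0$ with $\ell_1+\dots+\ell_m+m-1=L$. Then, for every $A$, we have $u_L\ge A$ for some $L\le L_0(\alpha,\ell_0,A)$.
\end{lemma}

\begin{proof}
The terms with a given $m$ add up to at least $2^m/\alpha$, and they all have $L\le m(\ell_0+1)$.
\end{proof}

Our first regime includes the case of $\T^3$ times a long cycle.

\begin{proposition}[Taking turns]\label{p.turns}
For every $k\ge3$ there is $\delta_k>0$ such that $(k+d)^2\le\delta_kN$ implies $q_L>b^{-L}$ for some $L$.
\end{proposition}

\begin{proof}
Consider two independent walks on the bare spine, each of which marks its current position at rate $\kappa$. Let $e_L(\kappa)$ be the probability that both cross and no vertex is marked by both. We first take $\kappa=b+b^{-1}-2$.

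On a stretch of $\ell$ vertices, both walks cross and the second makes no mark with probability at least $\frac{3}{4(\ell+1)}b^{-\ell}$, by (\ref{e.D}). On a single vertex, put $g=1/(b+b^{-1})\le2/5$. There the first walk crosses without a mark and the second crosses with a mark with probability $g(\frac12-g)\ge\frac{3}{40b}$.

Alternate stretches with single vertices, and require that no walk steps back across a junction. Different arrangements give disjoint events, because the single vertices are exactly those marked by the second walk. So Lemma~\ref{l.renew} applies to $u_L=b^Le_L(\kappa)$, with $\alpha=3/40$ and $s_\ell=3/(4\ell+4)$. Fix $L$ with $e_L(\kappa)\ge3b^{-L}$.

Now let $S$ be an $L$-block of depth at least $R$. Let a walk mark $v_i$ whenever an excursion into a side branch at $v_i$ reaches distance $R$ from the spine. Per unit of time spent in the bag of $v_i$, this happens at rate
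$$\kappa_R=\frac{b-1}{1+b^{-1}+\dots+b^{1-R}}.$$
Since $\kappa_R\to\kappa$, we can fix $R$ with $e_L(\kappa_R)\ge2b^{-L}$. If no spine vertex is marked by both walks, they can meet only in the at most $Lk^R$ bags at distance less than $R$ from the spine.

The expected time that a walk spends in any given bag is at most the resistance from $v_1$ to $\{v_0,v_{L+1}\}$, which is at most 1. Its height is uniform and independent of the tree coordinate. So it visits $(v,x)$ with probability at most $(k+\deg x)/N$. The two walks therefore have a common vertex in a given bag with probability at most $\sum_x(k+\deg x)^2/N^2\le(k+d)^2/N$. Hence
$$q(S)\ge2b^{-L}-Lk^R\,\frac{(k+d)^2}{N}.$$
As $L$ and $R$ depend only on $k$, we are done.
\end{proof}

For large $k$, keeping the two full trajectories disjoint is too expensive, and we must use the loop-erasure. The idea is that a short loop-erased path is hard to hit. On the other hand, if such paths are typically long, then so is the one created by the second walk, and creating it takes time.

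\begin{proposition}[The tripod]\label{p.tripod}
If $k\ge10^6$, $N\ge4\cdot10^6$ and $d\le k\sqrt N/2000$, then $q_1\ge2/k>1/b$.
\end{proposition}

\begin{proof}
Let $S$ be any $1$-block, and call the bag of $v_1$ the \emph{centre}. Let $x_1,x_2$ be independent uniform vertices of the centre. Run Wilson's algorithm \cite{Wilson} on $\Gamma$, rooted at $\partial$, starting with a walk $X$ from $x_1$ and then a walk $X'$ from $x_2$. Removing $\partial$ leaves a forest in which every tree has a root in the centre. Let $\eta$ be $\LE(X)$ without $\partial$, and let $\mathcal M$ be the event that $x_1$ and $x_2$ lie in the same tree. The sides on which the walks exit are independent fair coins, so $q(S)=\P(\mathcal M^c)/4$.

Given the unrooted forest, the root of each tree is uniform among its central vertices, since all choices have the same weight. On $\mathcal M$, let $x_3$ be the root of the common tree. Conditionally on $\mathcal M$ and the unrooted forest, $(x_1,x_2,x_3)$ is then exchangeable. Let $\eta_i$ be the path in the forest from $x_i$ to the median of these three points. On $\mathcal M$ we have $\eta=\eta_1\cup\eta_3$, and $\eta_2$ is contained in the range of $X'$ up to its first visit to $\eta$.

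Measure time by the time spent in the centre. We realize $X'$ as a walk on $S\times H$ that is sent to $\partial$ at an independent exponential time of rate 2. Let $\sigma$ be the time at which this walk on $S\times H$, run forever, hits $\eta$. Put
$$t=80/k,\qquad m_x=1+t(k+\deg x),\qquad A^2=\frac1N\sum_xm_x^2.$$
Then $A\le81+80d/k\le\sqrt N/12$ and $t^2k\le1/128$. Define the size of a set $U\subset S\times H$ by
$$\|U\|=\frac1{A^2}\sum_{x:\,(v_1,x)\in U}m_x+\frac1{tk}\,\#\{\text{side branches met by }U\}.$$
By time $t$, the walk visits $(v_1,x)$ with probability at most $m_x/N$, and a given side branch with probability at most $t$. Hence its range up to time $t$ has expected size at most 2. For the same reason,
$$\P(\sigma\le t\mid\eta)\le\max\{A^2/N,\ t^2k\}\,\|\eta\|\le\|\eta\|/128.$$

Let $p=\P(\sigma\le t)$. Markov's inequality gives $\P(\mathcal M,\|\eta_2\|>16)\le(1-p)+1/8$. By exchangeability, the same bound holds for $\eta_1$ and $\eta_3$. Therefore
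$$p\le\P(\|\eta\|>32)+\tfrac14\le\P(\mathcal M^c)+2(1-p)+\tfrac12.$$
So either $\P(\mathcal M^c)>1/5$, or $p\le9/10$. In the second case, $\P(\mathcal M^c)\ge(1-p)(1-e^{-2t})\ge t/10$. In both cases, $q(S)\ge t/40=2/k$.
\end{proof}

For the last regime we compute the matrix $G$ of (\ref{e.fomin}), which is the law of the exit height of a crossing walk. Let $\Lambda$ be the Laplacian of $H$, and let $\zeta$ be the exit time. By independence of the coordinates, $G=\E[e^{-\zeta\Lambda};\text{ crossing}]$. So $G$ acts on a $\lambda$-eigenvector of $\Lambda$ as multiplication by $g_L(\lambda)=\E[e^{-\lambda\zeta};\text{ crossing}]$, and $g_L(0)=1/(L+1)$.

For $\lambda>0$, let $\xi=\xi(\lambda)>b$ be the larger root of
\begin{equation}\label{e.xi}
\xi+b/\xi=k+\lambda,\qquad\text{that is,}\qquad(\xi-b)(\xi-1)=\lambda\xi.
\end{equation}
In $\T^k$, the Laplace transform at $\lambda$ of the hitting time of a given neighbour is $1/\xi$. As the depth tends to infinity, the Laplace transform of the duration of a side excursion tends to this value. The effective killing rate on the spine therefore tends to
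\begin{equation}\label{e.beta}
\beta=\lambda+(k-2)(1-1/\xi)=\xi+\xi^{-1}-2,
\end{equation}
and $g_L(\lambda)\to1/D_L(\beta)\ge\frac34\xi^{-L}$.

\begin{proposition}[Changing partners]\label{p.swap}
For every $N\ge3$ there is $\eps_N>0$ such that, for all $k\ge3$, the condition $\max_x\deg x\le\eps_Nk$ implies $q_L>b^{-L}$ for some $L$.
\end{proposition}

\begin{proof}
We take $\eps_N\le1$. Consider the blocks in which every side branch consists of exactly its first $M$ levels, with $M$ large. Write $K_L$ for the matrix of the one of length $L$.

We first show that three bags suffice to rearrange the two walks arbitrarily. Let $L=1$ and $x,x'\ne y$. A walk from height $y$ crosses and ends at height $y$ with probability $G(y,y)\ge g_1(0)/N=1/(2N)$. Its loop-erasure in $S\times H$ is then the single vertex $(v_1,y)$.

A walk from height $x$ makes its first step into a side branch with probability at least $(k-2)/(2k)\ge1/6$. It then reaches level $M$ with probability at least $1/2$, in which case it returns at a nearly uniform height. So, for $M$ large, it returns at height $x'$ with probability at least $1/(4N)$. Its next step is to the bag of $v_2$ with probability at least $1/(2k)\ge1/(3b)$.

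By the symmetry of (\ref{e.K}), it follows that $K_1(a,a')\ge1/(144N^2b)$ whenever $a$ and $a'$ differ in at most one coordinate. As $N\ge3$, any pair can be turned into any other by three such moves. For a swap, use $(x,y)\to(z,y)\to(z,x)\to(y,x)$. Hence $K_3\ge E$, where all entries of $E$ equal $\alpha b^{-3}$, with $\alpha=(144N^2)^{-3}$.

Divide a spine of length $3n$ into $n$ triples. For a successful pair of walks, call a triple \emph{clean} if neither walk steps backwards along either of the two edges bounding it. Independently, \emph{flag} each clean triple with probability $E(a,a')/K_3(a,a')$, where $a$ and $a'$ are the heights at which the walks enter and leave it. Let $J_n$ be the part of $K_{3n}$ with no flags, and let $J_0=I$. Splitting the walks at the flagged triples gives
\begin{equation}\label{e.flags}
K_{3n}=\sum J_{n_1}EJ_{n_2}E\cdots EJ_{n_m},
\end{equation}
where the sum is over $m\ge1$ and $n_i\ge0$ with $n_1+\dots+n_m+m-1=n$.

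Take an eigenvector $\varphi$ of $\Lambda$ with eigenvalue $\lambda>0$, and put $f(x,y)=\varphi(y)-\varphi(x)$. Since $f$ is antisymmetric, $Ef=0$, and (\ref{e.fomin}) gives $K_Lf=g_L(0)g_L(\lambda)f$. By induction on $n$ in (\ref{e.flags}), we get $J_nf=K_{3n}f$. The entries of $J_n$ are nonnegative, so $|J_n|$ is at least the modulus of any eigenvalue. Thus
$$|J_n|\ge g_{3n}(0)\,g_{3n}(\lambda).$$

Choose $n_0$ with $\alpha\sum_{n\le n_0}1/(16n)\ge2$, and then $\eps_N$ with $(1+6\eps_N)^{3n_0}\le2$. We have $\lambda\le2\eps_Nk\le3\eps_Nb$, so (\ref{e.xi}) gives $\xi\le b+2\lambda\le(1+6\eps_N)b$. For $M$ large and $1\le n\le n_0$, it follows that
$$b^{3n}|J_n|\ge\frac{(b/\xi)^{3n}}{2(3n+1)}\ge\frac1{16n}.$$
The entries of a term in (\ref{e.flags}) add up to $(\alpha b^{-3})^{m-1}\prod_i|J_{n_i}|$. So Lemma~\ref{l.renew} gives $b^{3n}|K_{3n}|\ge2N^2$ for some $n$, bounded independently of $M$. One value of $n$ works for infinitely many $M$, and for it $q_{3n}\ge2b^{-3n}$.
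\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\delta=\min\{1,\delta_3,\dots,\delta_{10^6}\}$ and $N_0=4\cdot10^{12}/\delta$. Choose $\eps\le\sqrt\delta/(2\cdot10^6)$ such that $\eps\le\eps_N/N$ for all $3\le N<N_0$. Assume that $d\le\eps k\sqrt N$.

If $N<N_0$, then $\max_x\deg x\le d\sqrt N\le\eps_Nk$, and Proposition~\ref{p.swap} applies. If $N\ge N_0$ and $k\le10^6$, then $k$ and $d$ are both at most $\sqrt{\delta N}/2$, and Proposition~\ref{p.turns} applies. In the remaining case, Proposition~\ref{p.tripod} applies. Theorem~\ref{t.crit} finishes the proof.
\end{proof}

\section{We are family}\label{s.conn}

In this section, $H$ is a good expander, $d\ge4k\sqrt N$, and $C$ denotes absolute constants. Since $H$ is regular, the successive heights of a walk form a Markov chain with matrix $P$. This chain is independent of the \emph{types} of the steps, that is, of which steps change the height and what the other steps do in the tree. We will use
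\begin{equation}\label{e.P}
P^s(x,y)\le\frac1N+2^{-s},\qquad\quad\sum_{s\ge1}\max_{x,y}\Big(P^s(x,y)-\frac1N\Big)^+\le\frac3{\sqrt N}.
\end{equation}
The second bound holds because the rows of $P$ have squared norm at most $N^{-1/2}$. Hence the term of index $s\ge2$ is at most $2^{2-s}N^{-1/2}$.

Fix an $L$-block, condition $X$ to cross, and let $\eta=\LE(X)$. Let $I_i\ge1$ be the number of vertices that $\eta$ visits in the bag of $v_i$ before it first enters the bag of $v_{i+1}$. We show that $I_i$ is rarely much smaller than $\sqrt N$, and that so many vertices are hard to avoid.

\begin{lemma}\label{l.long}
Conditionally on $\eta$ up to its first vertex in the bag of $v_i$, we have
$$\P(I_i=j)\le C\Big(\frac1d+\frac jN\Big)\qquad\text{for }1\le j\le\sqrt N/20.$$
\end{lemma}

\begin{proof}
We use the description of $\eta$ as a Laplacian walk (see \cite{Lawler}). Given an initial segment ending at $z$, the next vertex is $z'$ with probability proportional to $w(z,z')h(z')$. Here $h(z')$ is the probability that a walk from $z'$ crosses without hitting the segment.

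Suppose that $z$ is the $j$th vertex of the segment in the bag of $v_i$, and that the bag of $v_{i+1}$ has not been reached. Let $u$ be the number of side branches at $v_i$ that the segment has visited, and put $U=1+u+dj/N\le d/4$. We claim that
\begin{equation}\label{e.step}
\text{each edge at $z$ in the tree direction is taken next with probability at most }CU/d.
\end{equation}

Let $\bar h(v)$ be the average of $h$ over the bag of $v$, and let $h_*=\bar h(v_{i+1})$. The function $h$ is subharmonic on $S\times H$. So $\bar h$ is subharmonic on $S$, and it is harmonic beyond the edge $(v_i,v_{i+1})$. On the near side of this edge, $\bar h\le h_*$ by the maximum principle. On the far side, $\bar h$ is constant along side branches and affine along the spine, so $\bar h(v_{i+r})\le rh_*$. Altogether, $\bar h(v)\le(1+\mathrm{dist}(v,v_{i+1}))h_*$ for all $v$.

Run a walk for time $1/k$. The transition probabilities of its height differ from $1/N$ by at most $e^{-d/2k}\le1/(2N)$. Its tree coordinate makes at most one jump in expectation, and none with probability at least $1/e$. Subharmonicity gives the first bound below, and the event of no tree jump gives the second:
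$$h(v,\cdot)\le6h_*\quad\text{for every neighbour $v$ of $v_i$},\qquad\quad h(v_{i+1},\cdot)\ge\frac{h_*}{2e}.$$
Let $\theta$ be the probability that a walk from $z$, given that it starts with an $H$-step, reaches the bag of $v_{i+1}$ without returning to the segment or being stopped. Then $\sum_{z'}w(z,z')h(z')\ge d\theta h_*/(2e)$. For (\ref{e.step}), it thus suffices to show that $\theta\ge1/(64U)$.

Put $n=\lfloor d/(4U)\rfloor\ge d/(8U)$. After the initial step, consider the first $n$ steps taken from the bag of $v_i$. Call such a step \emph{special} if it goes towards $v_{i+1}$, towards $v_{i-1}$, or into one of the $u$ visited branches. Each step is special with probability at most $(u+2)/d\le2U/d$, and goes towards $v_{i+1}$ with probability at least $1/(2d)$. Hence, with probability at least $n/(4d)$, a special step occurs among these $n$, and the first one goes towards $v_{i+1}$.

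This event depends only on the types of the steps. On it, the walk can meet the segment only in its $j$ vertices in the bag of $v_i$. Given the types, the walk is in this bag for at most $n$ different values of the number of $H$-steps made, all of them positive. By (\ref{e.P}), it hits one of the $j$ vertices with probability at most $j(n/N+3/\sqrt N)\le1/4+3/20<1/2$. So $\theta\ge n/(8d)$, which proves (\ref{e.step}).

Let $U_j$ be the value of $U$ at the $j$th vertex if $I_i\ge j$, and let $U_j=0$ otherwise. Then $U_1=1+d/N$. Between consecutive vertices in the bag, $u$ grows by at most 1, and only if $\eta$ steps into a side branch. So (\ref{e.step}) gives
$$\E U_{j+1}\le(1+Ck/d)\,\E U_j+d/N.$$
As $jk/d\le1$, we get $\E U_j\le C(1+dj/N)$. Finally, $\P(I_i=j)\le C\,\E U_j/d$ by (\ref{e.step}).
\end{proof}

\begin{lemma}\label{l.avoid}
Fix $j\ge1$ vertices in the bag of $v_i$. From any starting point in this bag, a walk reaches the bag of $v_{i+1}$ without hitting them with probability at most $C\psi(j)$, where
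$$\psi(j)=\frac1{1+dj/N}+\frac{\sqrt N}d.$$
\end{lemma}

\begin{proof}
Removing $v_0$ only increases the probability. Let $\nu$ be the number of $H$-steps made inside the bag of $v_i$ before the walk enters the bag of $v_{i+1}$. It is geometric, with $\P(\nu=s)\le1/d$ for all $s$.

Let $\Pi$ be the coordinate projection that vanishes at the $j$ forbidden heights. The spectral assumption gives $\|\Pi P^r\Pi\|\le1-j/(2N)$ for all $r\ge1$. After $s_0=\lceil\log_2N\rceil$ or more $H$-steps, the law of the height is at most twice the uniform measure, by (\ref{e.P}). So, given the types of the steps, and if $\nu\ge s_0$, these $\nu$ steps all avoid the forbidden heights with probability at most $2(1-j/(2N))^{\nu-s_0}$. Summing over the values of $\nu$ gives the bound $\min\{1,(s_0+4N/j)/d\}\le C\psi(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Apply Lemma~\ref{l.avoid} at the first entrance of $X'$ to each spine bag. Given $\eta$, the pair is then successful with probability at most $\prod_{i=1}^LC\psi(I_i)$. The initial segment of $\eta$ in Lemma~\ref{l.long} determines $I_1,\dots,I_{i-1}$. Conditionally on this segment,
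$$\E\,\psi(I_i)\le\sum_{j\le\sqrt N/20}\frac{C(1/d+j/N)}{1+dj/N}+\frac{21\sqrt N}{d}\le\frac{C\sqrt N}d,$$
since every term of the sum equals $C/d$. Hence $q_L\le(C\sqrt N/d)^L$. This is at most $b^{-L}$ if $d\ge Ck\sqrt N$, and Theorem~\ref{t.crit} applies.
\end{proof}

\section{Three times a lady}\label{s.tri}

\begin{proof}[Proof of Theorem~\ref{t.tri}]
Let $H=C_3$, with vertex set $\Z_3$ and weight $w$. Its nonzero eigenvalue is $\lambda=3w$. Define $\xi$ and $\beta$ by (\ref{e.xi}) and (\ref{e.beta}).

We first remove the side branches. A spine bag, together with its side branches, is a network with three terminals. For each of the five partitions of the terminals, count the spanning forests that induce this partition and have a terminal in every tree. By the all-minors matrix-tree theorem, these five weighted counts are proportional to those of the electrically equivalent triangle.

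The numerator and denominator of (\ref{e.K}) count forests of $\Gamma$ with prescribed connections among $\partial$ and the spine bags. So we may replace each of these networks by its equivalent triangle. By symmetry, this triangle has three equal conductances. By (\ref{e.beta}), they tend to $t=\beta/3$ as the depth grows. Thus $q_L$ can be computed on the prism $\{1,\dots,L\}\times\Z_3$, with conductance $t$ on the triangles. There,
$$\det\Delta=D_L(0)D_L(3t)^2.$$

Let $\tilde\Delta$ be obtained from $\Delta$ by reversing the signs of the entries belonging to triangle edges. This changes the eigenvalues of a triangle from $0,3t,3t$ to $4t,t,t$. Define $\tilde K$ and $\tilde G$ from $\tilde\Delta$ as in (\ref{e.K}) and (\ref{e.fomin}). Then $\det\tilde\Delta=D_L(4t)D_L(t)^2$, and $\tilde G$ acts on functions of sum zero as multiplication by $1/D_L(t)$.

Draw the prism in an annulus. A cycle that avoids a crossing path $\eta$ has winding number zero, so it uses an even number of triangle edges. Hence $\tilde\Delta_{\eta\cup\eta'}$ is conjugate to $\Delta_{\eta\cup\eta'}$ by a diagonal matrix of signs, and the two have the same determinant.

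Put $\chi(x,y)=\pm1$ according as $y=x\pm1$ in $\Z_3$. The lifts of $\eta$ and $\eta'$ to the strip $\{1,\dots,L\}\times\Z$ are disjoint, so they keep their order. The gap from a lift of $\eta$ to the next lift of $\eta'$ is therefore 1 or 2 at both ends, according to the value of $\chi$ there. Each triangle edge on the two paths changes this gap by $\pm1$. So the signs along the two paths multiply to $\chi(a)\chi(a')$, and
$$\tilde K(a,a')\det\tilde\Delta=\chi(a)\chi(a')\,K(a,a')\det\Delta.$$
The function $\chi$ is antisymmetric and has sum zero in each variable. Thus (\ref{e.fomin}) for $\tilde\Delta$ gives $\tilde K\chi=D_L(t)^{-2}\chi$. Every row of $K$ therefore has sum $\det\tilde\Delta/(D_L(t)^2\det\Delta)$, and
$$q_L=\frac23\cdot\frac{D_L(4\beta/3)}{(L+1)\,D_L(\beta)^2}.$$

By (\ref{e.D}), $q_L^{1/L}\to z/\xi^2$, where $z>1$ solves $z+z^{-1}=2+4\beta/3$. By (\ref{e.super}) and Theorem~\ref{t.crit}, the forest is disconnected if and only if $z>\xi^2/b$. Applying the increasing function $s\mapsto s+s^{-1}-2$ on $(1,\infty)$ to both sides, this becomes
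\begin{equation}\label{e.tri}
3(\xi-b/\xi)^2<4b\beta,\qquad\text{that is,}\qquad\Psi(\xi):=\frac{\xi^2-b}{(\xi-1)\sqrt{b\xi}}<\frac2{\sqrt3}.
\end{equation}
We have $\Psi(b)=1$ and $\Psi(\infty)=\infty$. Also, $\Psi$ is strictly increasing on $[b,\infty)$, because
$$\frac{2\xi}{\xi^2-b}>\frac{1}{\xi-1}+\frac1{\xi+1}>\frac1{\xi-1}+\frac1{2\xi}.$$
As $w$ increases from $0$ to $\infty$, the root $\xi$ increases from $b$ to $\infty$. This gives $w_c$.

For $w=1$, equation (\ref{e.xi}) gives $(\xi-b/\xi)^2=b^2+4b+16$ and $\xi=b+3+3/(\xi-1)$. So (\ref{e.tri}) reads
$$(12-b)(b+4)<4b\Big(\frac3{\xi-1}+\frac1\xi\Big).$$
This holds for $b\ge12$. For $2\le b\le11$, the left side is at least 15, while the right side is less than $16b/(b+2)<14$. Hence the forest is disconnected exactly when $k\ge13$.
\end{proof}

\section{Don't stop 'til you get enough}\label{s.open}

The constant $\eps$ in Theorem~\ref{t.main} is effective but extremely small, because Lemma~\ref{l.renew} has to wait for a harmonic sum to become large.

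\begin{problem}
What is the shortest cycle $C_\ell$ with $\disco(C_\ell)=3$? Does $\disco(K_N)/\sqrt N$ converge as $N\to\infty$?
\end{problem}

Monotonicity in $k$ was asked for in \cite{PT}, and monotonicity in the weight was conjectured in \cite{ABIT}. For good expanders, Theorems~\ref{t.main} and~\ref{t.sharp} give both up to constant factors. In general they remain open. By Theorem~\ref{t.crit}, they would follow from a positive answer to the next question.

\begin{problem}
Is $(k-1)\sup_Lq_L^{1/L}$ nondecreasing in $k$, and nonincreasing when all conductances of $H$ are multiplied by a common factor larger than 1?
\end{problem}

\section*{Tributes}

Two ideas of Pete and Tim\'ar \cite{PT} are used above. The first is that two passages along a ray can avoid each other by using different side branches, with a gain coming from a harmonic sum; Proposition~\ref{p.turns} builds on this. The second is that long loop-erased paths in the bags force connectedness; this is the strategy of Section~\ref{s.conn}. Galton--Watson processes were embedded in the $\FUSF$ of tree-like graphs, for a different purpose, by Tang \cite{Tang}. The conditional law of the roots in Proposition~\ref{p.tripod} is a simple case of a result of Avena and Gaudilli\`ere \cite{AG}. The norm estimate in Lemma~\ref{l.avoid} goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. The sign twist on an annulus in Section~\ref{s.tri} is a known device; see Kenyon \cite{Kenyon} and Arista and O'Connell \cite{AO}.

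\end{document}
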